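\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{A short proof of a lower bound for the grid Ramsey problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{QUES}[THM]{Question}

\begin{document}
\maketitle

\begin{abstract}
Let $G(r)$ be the least $n$ such that every $r$-coloring of the edges of $K_n \times K_n$ contains a rectangle in which each side has the same color as the side opposite to it. This function comes from Shelah's proof of the Hales--Jewett theorem. Answering a question of Graham, Rothschild and Spencer, Conlon, Fox, Lee and Sudakov showed that $G(r) > 2^{c(\log r)^{5/2}/\sqrt{\log\log r}}$. We give a short, self-contained proof of their theorem, which also yields the stronger bound $G(r) > 2^{c(\log r/\log\log r)^3}$.
\end{abstract}

\section{Introduction}
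\label{sec:intro}

The Hales--Jewett theorem \cite{HJ} says that, once the dimension is high enough, any coloring of a cube $[m]^n$ with $r$ colors has a monochromatic combinatorial line. Its original proof gave bounds of Ackermann type, and the first primitive recursive bounds were found by Shelah \cite{Shelah}. His argument is driven by a pigeonhole statement called the cube lemma. This paper concerns the first nontrivial case of that lemma.

\subsection{The grid Ramsey problem}

The \emph{grid graph} $K_m \times K_n$ has one vertex $(i,j)$ for each of $m$ rows $i$ and $n$ columns $j$, two vertices being joined when they share a row or a column. Any two rows and any two columns determine a \emph{rectangle}, made up of two row edges and two column edges. In an edge coloring, the rectangle is \emph{alternating} if its two row edges have equal colors and its two column edges have equal colors.

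\medskip

\noindent \textbf{Definition.}
$G(r)$ is the least $n$ such that no $r$-coloring of the edges of $K_n \times K_n$ avoids alternating rectangles.

\medskip

Shelah's argument gives $G(r) \le r^{\binom{r+1}{2}}+1$. Improvements by Gy\'arf\'as \cite{Gyarfas}, Corsten \cite{Corsten} and Mili\'cevi\'c \cite{Milicevic} affect only lower-order terms. Graham, Rothschild and Spencer \cite{GRS} asked if $G(r)$ might be polynomial in $r$. The lower bound stood at $\Omega(r^3)$, by work of Heinrich \cite{Heinrich} and of Faudree, Gy\'arf\'as and Sz\H{o}nyi \cite{FGS}, until Conlon, Fox, Lee and Sudakov \cite[Theorem 1.2]{CFLS} settled the question by proving
\begin{equation} \label{eq:old}
G(r) > 2^{c(\log r)^{5/2}/\sqrt{\log\log r}}
\end{equation}
for some $c>0$. We know of no later improvement or simplification. Our aim is to give a simpler proof of \eqref{eq:old}, and the argument turns out to give more.

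\begin{THM} \label{thm:main}
There is a constant $c>0$ such that, for all $r \ge 3$,
\[ G(r) > 2^{c(\log r/\log\log r)^3}. \]
\end{THM}

This contains \eqref{eq:old}, because $(\log r)^{1/2}/(\log\log r)^{5/2}$ is bounded away from zero for $r \ge 3$.

\subsection{Colorings with slowly growing chromatic number}

We keep the strategy of \cite{CFLS}. The pairs of columns are divided into classes, using a product of copies of a coloring due to Mubayi \cite{Mubayi}, and each row gives a single color to each class. Two rows are made to agree on only a few classes. If the union of those classes has small chromatic number, then a proper coloring of this union tells us how to color the edges between the two rows.

The difficulty lies in bounding the chromatic number. We do this for the following directed form of Mubayi's coloring.

\medskip

\noindent \textbf{Definition.}
Let $q$ and $k$ be positive integers. A \emph{type} is a pair $(S,a)$ with $\emptyset \ne S \subseteq [k]$ and $a \in [q]$. The type of an ordered pair of distinct words $x,y \in [q]^k$ is
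\[ \tau(x,y) = (S, x_{\min S}), \qquad \text{where } S = \{ j : x_j \ne y_j \}. \]

\begin{THM} \label{thm:chi}
There is an absolute constant $C \ge 1$ with the following property. For all $q$ and $k$, all integers $s \ge 2$ and every set $X$ of at most $s$ types, there is a coloring $\phi$ of $[q]^k$ with at most $2^{C\log^3 s}$ colors such that $\phi(x) \ne \phi(y)$ whenever $\tau(x,y) \in X$.
\end{THM}

The corresponding bound in \cite[Theorem 1.7]{CFLS} is $2^{3\sqrt{s\log s}}$. It is proved by two inductions involving the independent sets of an auxiliary graph on the colors, starting from a case analysis for two colors. To reach \eqref{eq:old}, it is then combined with a convexity estimate for the product, a random choice of rows followed by deletion, and an optimization of parameters. None of these steps is needed here. We define $\phi$ directly and deduce Theorem~\ref{thm:main} by an explicit construction.

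The new observation is that each word $x$ can be assigned a set $A(x)$ in such a way that, when $\tau(x,y) \in X$, the difference $A(x) \setminus A(y)$ is nonempty and depends only on $x$ and $\tau(x,y)$. Each word therefore has at most $s$ differences to detect, and this can be done with standard hashing ideas. Isolating an element by pairwise independent sampling at a random scale goes back to Valiant and Vazirani \cite{VV}, and Lemma~\ref{lem:isolate} below is a version of the known bound for selective families \cite{CCMPS}. Recording the size and the sum of a sample is a familiar device from $\ell_0$-sampling in data streams (see \cite{FIS, JST}).

Section~\ref{sec:prelim} contains the isolation lemma. We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:chi} in Section~\ref{sec:grid} and prove Theorem~\ref{thm:chi} in Section~\ref{sec:chi}. Section~\ref{sec:conclusion} records two consequences and some questions.

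\medskip

\noindent \textbf{Notation.}
Logarithms are to base $2$ and $[n] = \{1,\dots,n\}$. Constants have not been optimized.

\section{Preliminaries}
\label{sec:prelim}

Let $p$ be a prime. A \emph{progression} is a set of the form $\{a+ib : 1 \le i \le \ell\}$ with $a,b \in \mathbb{Z}_p$ and $1 \le \ell \le p$, so there are at most $p^3$ progressions. A set $T$ \emph{isolates} a set $D$ if $|T \cap D| = 1$.

\begin{LEMMA} \label{lem:isolate}
Let $h = \lceil \log p \rceil$. For every family of at most $p$ nonempty subsets of $\mathbb{Z}_p$, there is a list of $8h^2$ progressions such that each member of the family is isolated by some progression in the list.
\end{LEMMA}

\begin{proof}
Form a random progression $T$ by choosing $a,b \in \mathbb{Z}_p$ and $\ell \in \{1,2,4,\dots,2^{h-1}\}$ uniformly and independently. Fix a member $D$ of the family and let $\delta = |D|/p$. Since $2^{h-1}\delta \ge 1/2$, with probability $1/h$ the length $\ell$ is the least of its possible values for which $\ell\delta \ge 1/4$. Condition on this event. By minimality, $(\ell-1)\delta \le 1/2$.

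The terms $a+ib$, $1 \le i \le \ell$, are uniform and pairwise independent, so exactly one of them lies in $D$ with probability at least
\[ \ell\big(\delta - (\ell-1)\delta^2\big) \ge \ell\delta/2 \ge 1/8. \]
Thus, without the conditioning, $T$ isolates $D$ with probability at least $1/(8h)$. The probability that none of $8h^2$ independent copies of $T$ isolates $D$ is at most $e^{-h} < 1/p$, and a union bound over $D$ finishes the proof.
\end{proof}

\section{The grid Ramsey problem}
\label{sec:grid}

We index the rows by polynomials, so that they form a Reed--Solomon code. Linear polynomials are used in the same way in \cite[Section 6.1]{CFLS} for an asymmetric variant of the problem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $G(r) \ge 2$, by decreasing $c$ we may assume that $r$ is large. With $C$ as in Theorem~\ref{thm:chi}, set
\[ k = \Big\lfloor \frac{\log r}{2} \Big\rfloor, \qquad t = \Big\lfloor \frac{k}{4C\log^3 k} \Big\rfloor, \qquad W = [2^k]^k. \]
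Words in $W$ have fewer than $4^k$ types, so we may regard the types as distinct elements of the field $\mathbb{F}$ of order $4^k$. The rows of our grid are the polynomials over $\mathbb{F}$ of degree less than $k^2$. The columns are the sequences $y = (y^1,\dots,y^t) \in W^t$.

\medskip

\noindent \textbf{Row edges.}
For each pair of distinct columns, fix an ordering $(y,z)$ of the pair and an index $i$ with $y^i \ne z^i$. In row $P$, give the edge between these columns the color $P(\tau(y^i,z^i))$. This uses at most $4^k \le r$ colors.

\medskip

\noindent \textbf{Column edges.}
For each pair of distinct rows $P$ and $Q$, let $X$ be the set of types at which $P$ and $Q$ take the same value. These are roots of $P-Q$, so $|X| < k^2$. Let $\phi$ be the coloring of $W$ given by Theorem~\ref{thm:chi} for this set $X$ and $s = k^2$. In column $y$, give the edge between these rows the color
\[ \big(\phi(y^1),\dots,\phi(y^t)\big). \]
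There are at most $2^{8Ct\log^3 k} \le 4^k \le r$ such vectors, so these colors can also be taken from $[r]$.

\medskip

Consider the rectangle with rows $P,Q$ and columns $y,z$, where the ordering $(y,z)$ and the index $i$ are those fixed above. If its row edges have the same color, then $\tau(y^i,z^i) \in X$. Hence $\phi(y^i) \ne \phi(z^i)$, and its column edges have different colors. So no rectangle is alternating.

The grid has $2^{tk^2}$ columns and $4^{k^3} \ge 2^{tk^2}$ rows. Therefore $G(r) > 2^{tk^2}$, and $tk^2 = \Omega\big((\log r/\log\log r)^3\big)$.
\end{proof}

\section{Bounding the chromatic number}
\label{sec:chi}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
By Bertrand's postulate, there is a prime $p$ with $s \le p \le 2s$. Put $h = \lceil \log p \rceil \le 3\log s$ and $m = 8h^2$. Index the types in $X$ by a set $U \subseteq \mathbb{Z}_p$, writing them as $(S_u,a_u)$ for $u \in U$, and let $j(u) = \min S_u$. For each word $x$, define
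\[ A(x) = \{ u \in U : x_{j(u)} = a_u \} \]
and, for each $u \in A(x)$,
\[ D_u(x) = \{ v \in A(x) : j(v) \in S_u \}. \]
The set $D_u(x)$ is nonempty, since it contains $u$. By Lemma~\ref{lem:isolate}, we may choose progressions $T_1,\dots,T_m$, depending on $x$, such that each of the sets $D_u(x)$ is isolated by one of them. Color $x$ with
\[ \phi(x) = \Big( T_i,\ \ |T_i \cap A(x)|,\ \sum_{v \in T_i \cap A(x)} v \Big)_{1 \le i \le m}, \]
where the sums are taken in $\mathbb{Z}_p$. The number of possible colors is at most
\[ \big(p^3 \cdot (p+1) \cdot p\big)^m \le p^{6m} \le 2^{48h^3} \le 2^{C\log^3 s}, \qquad \text{with } C = 48 \cdot 27. \]

Now suppose that $\tau(x,y) = (S_u,a_u)$, so that $u \in A(x)$. An element $v$ of $A(x)$ is missing from $A(y)$ exactly when $y_{j(v)} \ne x_{j(v)}$, that is, when $j(v) \in S_u$. Hence
\[ A(x) \setminus A(y) = D_u(x). \]
Assume for contradiction that $\phi(x) = \phi(y)$. Then $x$ and $y$ have the same list of progressions, and some $T$ in this list isolates $D_u(x)$. The sets $B = T \cap A(x)$ and $B' = T \cap A(y)$ have the same size and the same sum, while $|B \setminus B'| = |T \cap D_u(x)| = 1$. Since the sizes agree, $B'$ is obtained from $B$ by replacing one element with a different element of $\mathbb{Z}_p$. But this changes the sum, a contradiction.
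\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

\subsection{The Erd\H{o}s--Gy\'arf\'as problem for triples}

Let $f_3(n,4,3)$ be the least number of colors with which the triples of an $n$-set can be colored so that any four points span at least three colors. Let $g(n)$ be the least $r$ with $G(r) > n$. It is shown in \cite[Proposition 4.1]{CFLS} that $f_3(2n,4,3) \le 2\lceil \log n \rceil^2 g(n)$. Theorem~\ref{thm:main} therefore gives
\[ g(n),\ f_3(n,4,3) \le 2^{O((\log n)^{1/3}\log\log n)}, \]
where the previous exponent of $\log n$ was $2/5$. It would be interesting to know whether $1/3$ can be lowered in turn.

\begin{QUES}
Is there an $\varepsilon > 0$ such that $G(r) \ge 2^{(\log r)^{3+\varepsilon}}$ for all large $r$?
\end{QUES}

\subsection{The chromatic number in Mubayi's coloring}

In the form of Mubayi's coloring studied in \cite{CFLS}, the color of an edge $xy$ records the set $S$ of coordinates where $x$ and $y$ differ, together with the unordered pair $\{x_{\min S}, y_{\min S}\}$. If we orient each edge so that $x_{\min S} < y_{\min S}$, its color determines its type. By Theorem~\ref{thm:chi}, the union of any $s \ge 2$ color classes thus has chromatic number at most $2^{C\log^3 s}$. This confirms the suspicion expressed in \cite[Section 6.3]{CFLS} that the bound $2^{3\sqrt{s\log s}}$ is far from the truth.

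The exponent $3$ in Theorem~\ref{thm:chi} cannot be replaced by anything smaller than $2$. Indeed, if $q = 2^k$, $s = 4^k$ and $X$ consists of all types, then $\phi$ must be injective and so needs $2^{k^2} = 2^{(\log^2 s)/4}$ colors.

\begin{QUES}
Does Theorem~\ref{thm:chi} hold with $2^{O(\log^2 s)}$ colors?
\end{QUES}

\end{document}
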